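# The convergence rate of LOBPCG: acceleration, its sharp basin, and its failure for blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2001 the LOBPCG eigensolver has been expected to converge at the square-root rate of the conjugate gradient method (CG), but the known bounds are of steepest-descent order. We prove that the unmodified single-vector method satisfies the Chebyshev bound of CG at every step, up to a factor $1+o(1)$ in the condition number, on a dimension-independent neighbourhood of the eigenspace. The size of this neighbourhood is optimal up to an absolute constant. With block size two, acceleration can fail permanently, however accurate the initial subspace is. The block Davidson method, in contrast, is accelerated and cluster robust.

## 1. Introduction

Let $A,M,T$ be real symmetric positive definite matrices, where $T$ is a preconditioner. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $Ax=\lambda Mx$, and put $\rho(x)=x^\top Ax/x^\top Mx$. Arithmetic is exact throughout. The locally optimal preconditioned conjugate gradient method (LOPCG) [1] is

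$$x_{k+1}\in\arg\min\{\rho(x):x\in\operatorname{span}(x_k,x_{k-1},Tr_k)\},\qquad r_k=Ax_k-\rho_kMx_k,\tag{1}$$

with $\rho_k=\rho(x_k)$ and $x_{-1}=0$. The block version, LOBPCG, keeps the $m$ lowest Ritz vectors in the span of the current block, the previous block and the preconditioned residuals.

Let $\mu$ be the smallest positive eigenvalue of $T(A-\lambda_1M)$, and define

$$\kappa=\frac{\lambda_{\max}(T(A-\lambda_1M))}{\mu},\qquad \omega=\frac{(\rho_0-\lambda_1)\lambda_{\max}(TM)}{\mu},$$

$$\kappa_T=\frac{\lambda_{\max}(TA)}{\lambda_{\min}(TA)},\qquad \xi_m=\frac{1-\lambda_m/\lambda_{m+1}}{\kappa_T}.$$

If $\lambda_1$ has multiplicity $m$, the minimax principle gives $\kappa\le1/\xi_m$ and $\omega\le(\rho_0-\lambda_1)/(\lambda_1\xi_m)$. For $T=M^{-1}$, the number $\omega$ is the initial error divided by the spectral gap.

### Previous results

Knyazev [1, (5.5)] put forward the expectation that the method converges like CG, with factor $(1-\sqrt{\xi_1})/(1+\sqrt{\xi_1})$. Shao, Chen and Bai [8] record that a proof has remained elusive. The following is known.

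- For $\rho_0<\lambda_2$, Knyazev and Neymeyr [2] and Neymeyr [3] proved sharp bounds for preconditioned gradient methods. These apply to (1) and give a factor $1-\Theta(\xi_1)$.
- Ovtchinnikov [4], Benner and Liang [5], and Shen and Liang [6] take the vector $x_{k-1}$ into account. Their local bounds have better constants, but the factor is still $1-\Theta(1/\kappa)$.
- Shao and Chen [7] and Shao, Chen and Bai [8] proved local square-root rates for different single-vector algorithms, of Nesterov type.
- For block methods, cluster-robust bounds without the square root are due to Ovtchinnikov [9] and Zhou and Neymeyr [10]. Liang, Wang and Xu [11] proved such a bound for a Davidson-type method with Schwarz preconditioning.

### New results

**Theorem 1 (acceleration).** There are absolute constants $c_0,C_0>0$ such that, if $0<\omega\le c_0$, then LOPCG satisfies, for every $k\ge0$,

$$\rho_k-\lambda_1\le4\left(\frac{\sqrt{\kappa'}-1}{\sqrt{\kappa'}+1}\right)^{2k}(\rho_0-\lambda_1),\qquad \kappa'=(1+C_0\omega^{1/6})\kappa .$$

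The eigenvalue $\lambda_1$ may be multiple.

With $\kappa$ in place of $\kappa'$, this is the classical bound for preconditioned CG applied to $(A-\lambda_1M)x=0$, a method that requires knowing $\lambda_1$.

**Theorem 2 (the basin is sharp).** There is an absolute constant $C$ with the following property. Let $C\le\Omega\le\bar\kappa/3$ and $N\ge0$. There are a problem of dimension $N+5$ and an initial vector with

$$\lambda_1=1<\rho_0<\lambda_2=2,\quad\kappa\le\bar\kappa,\quad\kappa_T\le C\bar\kappa,\quad\omega\le C\Omega,\quad\rho_0-\lambda_1\le C\Omega/\bar\kappa,$$

for which LOPCG satisfies:

- **(a)** $\rho_{k+1}-\lambda_1\ge(1-C/\Omega)(\rho_k-\lambda_1)$ and $\rho_k>\lambda_1$ for all $k\ge1$.
- **(b)** $\rho_k-\lambda_1\ge c_1\exp(-Ck/\sqrt{\Omega\bar\kappa})$ for all $k\le N$, where $c_1>0$ depends only on $\Omega$ and $\bar\kappa$.

By (b), a dimension-independent rate $\exp(-\mathrm{const}\cdot k/\sqrt\kappa)$ requires $\omega=O(1)$. Now take $N=0$ and let $\Omega$ be a small fixed multiple of $\bar\kappa$. Then (a) shows that the rate can remain of steepest-descent order forever, even when the initial error is a small fixed fraction of the gap.

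**Theorem 3 (failure for blocks).** There is an absolute constant $C$ such that, for all sufficiently large $\Omega$ and all $\tau_0>0$, there are a problem of dimension 6 and an initial block of size 2 with the following properties. We have $\kappa_T\le3$ and $1/(C\Omega)\le\xi_2\le C/\Omega$. Both initial Ritz values have error less than $\tau_0$. The second Ritz value of LOBPCG satisfies

$$\theta_2^{(k+1)}-\lambda_2\ge(1-C\xi_2)(\theta_2^{(k)}-\lambda_2)>0\qquad\text{for all }k\ge1 .$$

Keeping the whole search space restores acceleration.

**Theorem 4 (block Davidson).** Let $\lambda_m<\lambda_{m+1}$. Let $\theta_1^{(k)},\dots,\theta_m^{(k)}$ be the lowest Ritz values on a subspace $\mathcal W_k$. Suppose that $\mathcal W_{k+1}$ contains $\mathcal W_k$ and the $m$ corresponding preconditioned residuals. Put $\mathcal E_k=\sum_{i\le m}\log(\theta_i^{(k)}/\lambda_i)$. If $\mathcal E_0\le\frac13(1-\lambda_m/\lambda_{m+1})$, then

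$$\mathcal E_{j+k}\le\frac{\sqrt{12/\xi_m}}{k+1}\,\mathcal E_j\qquad(j,k\ge0).$$

In particular, the error is at least halved every $\lfloor7/\sqrt{\xi_m}\rfloor$ steps, regardless of $m$ and of the gaps among $\lambda_1,\dots,\lambda_m$.

Consider the Laplace eigenproblem of [11], with coarse mesh size $H_c$ and overlap $\delta_c$. The standard two-level Schwarz preconditioner has $\kappa_T=O(1+H_c/\delta_c)$ [17], and the coarse eigenvectors give $\mathcal E_0=O(H_c^2)$. For small $H_c$, Theorem 4 halves the error in $O(\sqrt{H_c/\delta_c})$ steps. The bound in [11], which concerns a shifted preconditioner, gives $O(H_c/\delta_c)$.

### Method

Linearization compares LOPCG with CG for only a bounded number of steps. Indeed, CG with a perturbed direction generally loses its global orthogonality and its finite termination [12]. We use instead a quantity that CG conserves under *local* orthogonality alone. Its total drift along an infinite LOPCG trajectory is small. This gives the upper bound when the quantity starts at its CG value, and the lower bounds when it starts far from that value.

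The conserved quantity resembles the spectral invariants of discrete Neumann systems [14]. The Riccati recurrence in Section 4 is that of Gauss–Radau error bounds for CG [15]. The idea of interpreting a perturbed CG process as an exact one for another matrix is Greenbaum's [13]. Section 6 adapts an orthogonality argument of Nemirovsky and Yudin [16].

## 2. Normalization and a conserved quantity

Change variables by $T^{1/2}$. Put $H=T^{1/2}(A-\lambda_1M)T^{1/2}/\mu$, and replace $M$ by $T^{1/2}MT^{1/2}/\lambda_{\max}(TM)$. Then (1) becomes the same iteration with $T=I$ for

$$\epsilon(x)=\frac{x^\top Hx}{x^\top Mx},\qquad r(x)=Hx-\epsilon(x)Mx,$$

where $\epsilon(x_0)=\omega$ and

$$\operatorname{spec}H\subset\{0\}\cup[1,\kappa],\qquad 0\preceq M\preceq I,\qquad H+M\succ0.\tag{2}$$

We use only (2), so $M$ may be singular. Write $\langle x,y\rangle=x^\top My$ and $\|x\|_M^2=\langle x,x\rangle$. The norm $\|\cdot\|$ is Euclidean, and $P$ is the orthogonal projector onto $\ker H$.

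For real $z\notin\operatorname{spec}H$, let $F=(H-z)^{-1}$. To a pair of vectors $(r,d)$ attach the numbers

$$a=r^\top Fr,\qquad b=1+2z\,r^\top Fd,\qquad c=d^\top HFd,\qquad \Delta_z(r,d)=b^2-4zac .$$

**Lemma 5.** Each of the following moves preserves $\Delta_z$.

- **(I)** If $r^\top d=0$ and $t=\|r\|^{-2}$, replace $d$ by $d+tr$. Then $(a,b,c)$ becomes $(a,\ b+2zta,\ c+tb+zt^2a)$.
- **(II)** If $r^\top d=1$ and $s=1/d^\top Hd$, replace $r$ by $r-sHd$. Then $(a,b,c)$ becomes $(a-sb+zs^2c,\ b-2zsc,\ c)$.

*Proof.* Expand, using $HF=I+zF$. ∎

These moves are the two halves of a CG step. For $0<\delta\le1$, call $z\neq0$ *$\delta$-separated* if $|\lambda-z|\ge\delta(\lambda+|z|)$ for all $\lambda\in\operatorname{spec}H$. In that case $\|zF\|\le1/\delta$ and $\|HF\|\le1/\delta$. Every negative $z$ is 1-separated.

## 3. LOPCG almost conserves $\Delta_z$

The counterexamples require a more general first step. A *start* is a pair $x_0,x_1$ such that $\|x_0\|_M=1$, the vector $x_1$ minimizes $\epsilon$ on some subspace containing $x_0$ and $r(x_0)$, and $r(x_0)^\top x_1<0$. Later iterates are given by LOPCG.

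Write $\epsilon_k=\epsilon(x_k)$ and $r_k=r(x_k)$, and stop if $\epsilon_k=0$. While $\epsilon_k>0$, put

$$\sigma_k=\epsilon_k-\epsilon_{k+1},\qquad\eta_k=\sigma_k/\sqrt{\epsilon_k},\qquad t_k=\|r_k\|^{-2},\qquad s_k=-r_k^\top x_{k+1},$$

$$d_k=\frac{x_k-x_{k+1}}{s_k},\qquad\hat s_k=\frac1{d_k^\top Hd_k},\qquad\hat r_k=r_k-\hat s_kHd_k,\qquad Y_k=\epsilon_k\|d_k\|^2 .$$

Since $\eta_k\le2(\sqrt{\epsilon_k}-\sqrt{\epsilon_{k+1}})$, we have

$$\sum_k\eta_k\le2\sqrt{\epsilon_0}.\tag{3}$$

The residual of a minimizer is orthogonal to its trial space. Hence

$$r_k^\top d_k=1,\qquad r_{k+1}^\top d_k=r_{k+1}^\top r_k=0.\tag{4}$$

For the same reason, if $x_j$ lies in the trial space that produces $x_{k+1}$, then

$$r_j^\top x_{k+1}=-(\epsilon_j-\epsilon_{k+1})\langle x_j,x_{k+1}\rangle.\tag{5}$$

Call a start *$K$-regular* if $\|Pd_0\|\le\frac12\|d_0\|$ and $\Delta_{-1}(r_0,d_0)\le K$.

**Proposition 6.** Consider a $K$-regular start with $\epsilon_0$ sufficiently small in terms of $K$. The later iterates can be scaled so that the quantities above are defined and the following hold, with implied constants depending only on $K$.

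**(a)** We have $\|x_k-x_0\|=O(\sqrt{\epsilon_0})$, $s_k/\sigma_k=1+O(\sqrt{\epsilon_0})$ and $s_k/\hat s_k=1+O(\eta_k)$. Moreover,
$$r_{k+1}=r_k-s_kHd_k+f_k,\qquad\|f_k\|=O(\sigma_k).$$

**(b)** With $\nu_k=\|r_{k+1}\|\|d_k\|$,
$$d_{k+1}=\chi_kd_k+t_{k+1}r_{k+1},\qquad|\chi_k-1|=O\big(\eta_k(1+1/\nu_k)\big).$$

**(c)** We have $\|Pd_k\|\le\frac12\|d_k\|$, $Y_k\le11(K+1)$, $t_k\le16/\epsilon_k$, and
$$Y_k/11\le\Delta_{-1}(r_k,d_k)\le2+192Y_k.\tag{6}$$

**(d)** Let $z$ be $\delta$-separated, with $\sqrt{\epsilon_0}/\delta^2$ sufficiently small in terms of $K$. Suppose that $|\Delta_z|$ and $\Delta_{-|z|}$ are at most $K$ at $(r_0,d_0)$. In the chain
$$(r_k,d_k)\xrightarrow{\rm(II)}(\hat r_k,d_k)\longrightarrow(r_{k+1},\chi_kd_k)\xrightarrow{\rm(I)}(r_{k+1},d_{k+1}),\tag{7}$$
the middle move changes $b$ and $\Delta_z$ by $O(\eta_k/\delta^2)$. At all these pairs, $\Delta_z$ is within $1/2$ of its initial value.

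*Proof.* For $\zeta>0$, define
$$|r|_\zeta^2=r^\top(H+\zeta)^{-1}r,\qquad[d]_\zeta^2=\zeta\,d^\top H(H+\zeta)^{-1}d.$$
By (2), $\frac12x^\top Hx\le|Hx|_1^2\le x^\top Hx$ and $\|Mx\|\le\|x\|_M$. So whenever $\frac12\le\|x_k\|_M\le2$,

$$\epsilon_k/16\le|r_k|_1^2\le16\epsilon_k,\qquad t_k\le16/\epsilon_k,\qquad\|Pr_k\|\le2\epsilon_k.\tag{8}$$

If also $\|Pd_k\|\le\frac12\|d_k\|$, then $\frac38\|d_k\|^2\le[d_k]_1^2\le\|d_k\|^2$. This implies (6), because
$$\Delta_{-1}(r,d)=\big(1-2r^\top(H+1)^{-1}d\big)^2+4|r|_1^2[d]_1^2.$$

Assume inductively that $s_j>0$, $\|Pd_j\|\le\frac12\|d_j\|$ and $Y_j\le11(K+1)$ for $j\le k$. This holds for $k=0$.

*Step 1: the residual.* By (5), $s_j=\sigma_j\langle x_j,x_{j+1}\rangle$. Therefore
$$\|x_{j+1}-x_j\|\le C\eta_j\|x_j\|_M\|x_{j+1}\|_M,$$
and $1/\|x_j\|_M$ changes by at most $C\eta_j$ in one step. By (3), the first two claims of (a) follow, and (8) holds up to index $k+1$.

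The residual recurrence holds with $f_k=\sigma_kMx_k+\epsilon_{k+1}s_kMd_k$, which has norm $O(\sigma_k)$. Multiplying the recurrence by $d_k^\top$ and using (4) gives $s_k/\hat s_k=1+f_k^\top d_k=1+O(\eta_k)$.

*Step 2: the direction.* Suppose $\epsilon_{k+1}>0$. Then $r_{k+1}\ne0$ by (8), so $\sigma_{k+1}>0$. Write the next minimizer as
$$x_{k+2}=\beta x_{k+1}-p,\qquad p=s\,t_{k+1}r_{k+1}+\pi d_k.$$
Apply (5) to $x_{k+2}$ with $j=k+1$ and $j=k$. Together with (4), this gives

$$s=\sigma_{k+1}\langle x_{k+1},x_{k+2}\rangle,\qquad\pi=\sigma_{k+1}\langle x_k,x_{k+2}\rangle-\sigma_k\langle x_k,p\rangle.\tag{9}$$

Hence $\|p\|\le C\eta_{k+1}\|x_{k+2}\|_M+C\eta_k\|p\|$, so $\|p\|\le C\sqrt{\epsilon_0}\|x_{k+2}\|_M$. In particular $\beta\ne0$, and we scale $x_{k+2}$ so that $\beta=1$. Then
$$s=s_{k+1}=\sigma_{k+1}(1+O(\sqrt{\epsilon_0}))>0,\qquad d_{k+1}=p/s.$$
With $\chi_k=\pi/s$, subtracting the equations in (9) gives
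$$\chi_k-1=\frac{\sigma_{k+1}s_k}{s_{k+1}}\langle d_k,x_{k+2}\rangle-\sigma_k\langle x_k,d_{k+1}\rangle .$$
Insert $d_{k+1}=\chi_kd_k+t_{k+1}r_{k+1}$ and absorb the resulting term $O(\eta_k)|\chi_k-1|$. We obtain
$$|\chi_k-1|\le C\sigma_k(\|d_k\|+\sqrt{t_{k+1}}),$$
which proves (b). It also gives $\|d_{k+1}\|\le C/\sqrt{\epsilon_{k+1}}$.

By (4), $\|d_{k+1}\|^2=\|\chi_kd_k\|^2+t_{k+1}$. Thus
$$\|d_{k+1}\|-\|\chi_kd_k\|\ge\frac{t_{k+1}}{2\|d_{k+1}\|}\ge4\epsilon_{k+1}t_{k+1}\ge2t_{k+1}\|Pr_{k+1}\|,$$
and it follows that $\|Pd_{k+1}\|\le\frac12\|d_{k+1}\|$.

*Step 3: the drift.* Let $z$ be $\delta$-separated and $\zeta=|z|$. Suppose that $|\Delta_z|$ and $\Delta_{-\zeta}$ are at most $K+1$ at $(r_k,d_k)$. By Lemma 5, the same holds at $(\hat r_k,d_k)$. In general,
$$4|r|_\zeta^2[d]_\zeta^2\le\Delta_{-\zeta}(r,d),\qquad|r^\top Fr'|\le|r|_\zeta|r'|_\zeta/\delta,\qquad|zc|\le[d]_\zeta^2/\delta .$$
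So $|\hat r_k|_\zeta[d_k]_\zeta\le C$, and at $(\hat r_k,d_k)$ we have $|zac|\le C/\delta^2$. Since $b^2=\Delta_z+4zac$, also $|b|\le C/\delta$.

Put $v=r_{k+1}-\hat r_k=f_k+(\hat s_k-s_k)Hd_k$. Both $|v|_\zeta[d_k]_\zeta$ and $\delta|z\,v^\top Fd_k|$ are at most
$$\|f_k\|\|d_k\|+|\hat s_k-s_k|\,d_k^\top Hd_k=O(\eta_k).$$
Replacing $\hat r_k$ by $r_{k+1}$ therefore changes $b$ by $O(\eta_k/\delta)$ and $zac$ by $O(\eta_k/\delta^2)$.

Combining these bounds with $\|zF\|,\|HF\|\le1/\delta$, at $(r_{k+1},d_k)$ we have
$$|b-1|+|zac|^{1/2}\le C\delta^{-1}\min(1,\nu_k).$$
Multiplying $d_k$ by $\chi_k$ multiplies $b-1$ by $\chi_k$ and $zac$ by $\chi_k^2$. By (b), this again changes $b$ by $O(\eta_k/\delta)$ and $zac$ by $O(\eta_k/\delta^2)$. So $\Delta_z$ changes by $O(\eta_k/\delta^2)$.

For $z=-1$, summing with (3) gives $\Delta_{-1}(r_{k+1},d_{k+1})\le K+\frac12$. By (6), $Y_{k+1}\le11(K+1)$, which closes the induction. The same summation, applied simultaneously to $z$ and $-|z|$, proves (d). ∎

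## 4. Proof of Theorem 1

Normalize $\|x_0\|_M=1$ and write $x_1=\beta x_0-s\,t_0r_0$. By (5) and (8), $\|s\,t_0r_0\|\le4\sqrt\omega\,\|x_1\|_M$. We may therefore take $\beta=1$, and then $s>0$ and $d_0=t_0r_0$.

The pair $(r_0,d_0)$ arises from $(r_0,0)$ by move (I), so $\Delta_z(r_0,d_0)=1$ for every $z$. By (8), the start is 1-regular. All constants below are thus absolute.

Put
$$\delta=\omega^{1/6},\qquad z_-=1-2\delta,\qquad z_+=(1+3\delta)\kappa.$$
Both points are $\delta$-separated, and $\sqrt\omega/\delta^2=\delta$. Fix $z\in\{z_-,z_+\}$. By Proposition 6, $\Delta=\Delta_z$ lies in $[\frac12,\frac32]$ at every pair in (7). Note that $HF\succeq0$ for $z_-$, while $F\prec0$ for $z_+$.

**Step 1: the sign of $b$.** Call $(r_0,0)$ and the two middle pairs in (7) *orthogonal pairs*, since they satisfy $r^\top d=0$. We claim that $b>0$ at these pairs.

For $z_+$ we have $b-1=2r^\top HFd$. Cauchy–Schwarz and $H\preceq z$ give $(b-1)^2\le4zac=b^2-\Delta$. Hence $b>0$.

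For $z_-$, apply Cauchy–Schwarz to $F$ on the range of $H$:
$$(b-1+2r^\top Pd)^2\le4(za+\|Pr\|^2)c=b^2-\Delta+4\|Pr\|^2c .$$
At every orthogonal pair, $\|Pr\|\|d\|=O(\sqrt\omega)$. This follows from (8), $P\hat r_k=Pr_k$ and $\|\chi_kd_k\|\le\|d_{k+1}\|$. Since $c\le\|d\|^2/\delta$, the right side above is at most $b^2$. As $1-2r^\top Pd>0$, we again get $b>0$.

At $(r_k,d_k)$ we have instead $b+1=2r^\top HFd$. For $z_+$ this gives $(b+1)^2\le b^2-\Delta$, so

$$b\le-(1+\Delta)/2\le-\sqrt\Delta\qquad\text{at }(r_k,d_k),\ z=z_+.\tag{10}$$

**Step 2: a Riccati recurrence.** At an orthogonal pair define $n=2c/(b+\sqrt\Delta)$, so that $2zan=b-\sqrt\Delta$. Let $\hat n_k$ be its value at $(\hat r_k,d_k)$. Let $\tilde n_k$ be its value at $(r_k,\chi_{k-1}d_{k-1})$, with $\tilde n_0=0$. Put $n_k=\tilde n_k+t_k$.

The formulas for move (I) give $n_k(b+\sqrt\Delta)=2c$ at $(r_k,d_k)$. There $c\ne0$, because $Hd_k\neq0$. The formulas for move (II) now give

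$$1/\hat n_k=1/n_k-z\hat s_k.\tag{11}$$

For $z_-$, both $n_k$ and $\hat n_k$ are positive. For $z_+$, Step 1 and (10) give $\hat n_k<0<n_k$.

Since $b+\sqrt\Delta\ge1/\sqrt2$ at orthogonal pairs, Proposition 6(d) yields
$$\tilde n_{k+1}=\chi_k^2\hat n_k\big(1+O(\eta_k/\delta^2)\big).$$
Also $|\chi_k^2-1|\le C\eta_k(1+\nu_k^{-2})$ and $|\hat n_k|\le C\|d_k\|^2/\delta=C\nu_k^2t_{k+1}/\delta$. Hence

$$|\tilde n_{k+1}-\hat n_k|\le\gamma_k(|\hat n_k|+t_{k+1}),\qquad\gamma_k=C\eta_k/\delta^2,\qquad\sum_k\gamma_k=O(\delta).\tag{12}$$

**Step 3: a spectral inclusion.** Fix $\ell$ with $\epsilon_{\ell-1}>0$. Let $\phi=(\phi_0,\dots,\phi_{\ell-1})$ be real, and set $\phi_\ell=0$. By (11),

$$\frac{(\phi_k-\phi_{k+1})^2}{\hat s_k}-z\big(n_k\phi_k^2-\hat n_k\phi_{k+1}^2\big)=\frac{(n_k\phi_k-\hat n_k\phi_{k+1})^2}{n_k\hat n_k\hat s_k}.$$

The right side is nonnegative for $z_-$ and nonpositive for $z_+$. Multiply by $W_k=\prod_{j<k}(1-\gamma_j)^{-1}=1+O(\delta)$ and sum over $k<\ell$. In the subtracted sum, the coefficient of $z\phi_0^2$ is $t_0$. For $k\ge1$, the coefficient of $z\phi_k^2$ is
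$$W_kn_k-W_{k-1}\hat n_{k-1}=W_k\big(t_k+\tilde n_k-\hat n_{k-1}+\gamma_{k-1}\hat n_{k-1}\big).$$
By (12) and the sign of $\hat n_{k-1}$, this is at least $W_k(1-\gamma_{k-1})t_k$ for $z_-$, and at most $W_k(1+\gamma_{k-1})t_k$ for $z_+$. Since $\hat s_k=\sigma_k(1+O(\delta))$, we conclude that

$$\alpha\sum_{k<\ell} t_k\phi_k^2\le\sum_{k<\ell}\frac{(\phi_k-\phi_{k+1})^2}{\sigma_k}\le\beta\sum_{k<\ell} t_k\phi_k^2,\tag{13}$$

where $\alpha=1-C\delta$ and $\beta=(1+C\delta)\kappa$ do not depend on $\ell$.

**Step 4: the Chebyshev bound.** Let $Q$ be the tridiagonal matrix of the middle form in (13), and put $J=\operatorname{diag}(t_k)^{-1}Q$. Then $J$ is self-adjoint in the $Q$ inner product, with spectrum in $[\alpha,\beta]$.

The vector $v_j=\epsilon_j-\epsilon_\ell$ satisfies $Qv=(1,0,\dots,0)^\top$. So $J^iv$ is supported on the indices below $i$, for $i\ge1$. If $q$ is a polynomial of degree at most $k\le\ell$ with $q(0)=1$, then $q(J)v$ agrees with $v$ at all indices $j\ge k$. Therefore

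$$\epsilon_k-\epsilon_\ell=\sum_{j=k}^{\ell-1}\sigma_j\le\|q(J)v\|_Q^2\le\max_{[\alpha,\beta]}q^2\cdot(\epsilon_0-\epsilon_\ell).$$

If the iteration terminates, choose $\ell$ with $\epsilon_\ell=0$. Otherwise, (13) applied to a coordinate vector gives $\sigma_k\ge1/(\beta t_k)\ge\epsilon_k/(16\beta)$. Then $\epsilon_\ell\to0$, and we let $\ell\to\infty$. Taking $q$ to be the normalized Chebyshev polynomial of $[\alpha,\beta]$ proves the theorem. ∎

## 5. Slow trajectories

The same conservation law shows that the effect of a bad direction is permanent.

**Lemma 7.** There is an absolute constant $C$ such that, under the hypotheses of Proposition 6, $Y_0>C$ implies $\epsilon_{k+1}\ge(1-C/Y_0)\epsilon_k$ for all $k$.

*Proof.* By (6) and Proposition 6(d), $Y_k\ge(Y_0/11-3)/192$. Also $d_k^\top Hd_k\ge\frac34\|d_k\|^2$, so $\sigma_k\le2\hat s_k\le3\epsilon_k/Y_k$. ∎

We produce such starts by linearizing one step.

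**Lemma 8.** Let $\ker H=\mathbb Ru$, with $\|u\|=1$ and $\|u\|_M\ge\frac12$. Suppose that, as $\tau\to0$,
$$x=u+\tau e+O(\tau^2),\qquad v_i=\bar v_i+O(\tau),$$
where $e,\bar v_i\perp u$ and the $\bar v_i$ are linearly independent. Let $x'$ minimize $\epsilon$ on $\operatorname{span}(x,v_1,v_2,\dots)$, scaled so that $u^\top x'=u^\top x$. Then
$$r(x)=\tau He+O(\tau^2),\qquad x'=u+\tau e'+O(\tau^2),$$
where $e'$ minimizes $y^\top Hy$ on $e+\operatorname{span}(\bar v_i)$.

If $e\ne0$ and $r(x)/\tau$ is one of the $v_i$, then $(x,x')/\|x\|_M$ is a start for small $\tau$. It satisfies $Pd_0=0$ and
$$Y_0\to e^\top He\,\|\bar d\|^2,\qquad\Delta_z(r_0,d_0)\to\Delta_z(He,\bar d),\qquad\text{where }\ \bar d=\frac{e-e'}{e^\top H(e-e')}.$$

*Proof.* We have $\epsilon(x')\le\epsilon(x)=O(\tau^2)$. This gives the formula for $r(x)$. By (2), it also shows that the scaling is possible and that $x'=u+O(\tau)$.

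Subtracting $O(\tau)$ multiples of $x$, we may assume $v_i\perp u$. Then $x'-x\in\operatorname{span}(v_i)$, and the orthogonality conditions read $v_i^\top Hx'=O(\tau^2)$. This gives the expansion of $x'$. The remaining claims follow by substitution, since $e^\top H(e-e')=(e-e')^\top H(e-e')>0$. ∎

Both examples use the following data. Let $\vartheta_1,\dots,\vartheta_N$ be the Chebyshev nodes of $[1,\bar\kappa]$. On $\mathbb Ru\oplus\mathbb R^{4+N}$ put

$$H=0\oplus I_2\oplus\Omega\begin{pmatrix}2&1\\1&1\end{pmatrix}\oplus\operatorname{diag}(\vartheta_i).$$

The block containing $\Omega$ has spectrum in $[\Omega/3,3\Omega]$. In $u^\perp$ define
$$p=(1,0,0,\Omega^{-1/2},0,\dots,0),\qquad g=(0,1,1,0,N^{-1/2},\dots,N^{-1/2}),$$
and let $e\perp u$ solve $He=g$. Then

$$g^\top p=0,\quad p^\top Hp=2,\quad g^\top Hp=\sqrt\Omega,\quad\|Hp\|^2=1+2\Omega,\quad e^\top He\ge1.$$

Let $e_1$ minimize $y^\top Hy$ on $e+\operatorname{span}(p,g)$. Both $e$ and $e_1$ are $H$-orthogonal to $p$, so the corresponding direction in Lemma 8 is

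$$\bar d=\frac{g-\frac12\sqrt\Omega\,p}{\|g\|^2},\qquad\|\bar d\|^2\ge\frac\Omega{36}.\tag{14}$$

### Proof of Theorem 2

**Construction.** Let $\tilde e$ be the orthogonal projection of $e$ onto $p^\perp$. For small $\tau>0$ put

$$w=\tfrac12(u+\tau\tilde e)+\frac{Hp}{2\|Hp\|},\qquad A=ww^\top+\frac{2H}{\bar\kappa},\qquad M=ww^\top+\frac H{\bar\kappa},\qquad T=I.$$

Then $\|w\|\le1$. The eigenvalues of the pencil are $1$, which is simple, and $2$. Clearly $\kappa\le\bar\kappa$. Since $A\preceq3I$ and $\|x\|^2\le8(w^\top x)^2+9x^\top Hx$, we have $\kappa_T\le C\bar\kappa$.

With $\epsilon(x)=x^\top Hx/(w^\top x)^2$, one checks that
$$\rho=1+\frac\epsilon{\bar\kappa+\epsilon},\qquad Ax-\rho Mx=\frac{Hx-\epsilon\,ww^\top x}{\bar\kappa+\epsilon}.$$
So the iterates are those of LOPCG for the pair $(H,ww^\top)$, which satisfies (2). We work with that pair, and it suffices to prove (a) and (b) for $\epsilon_k$.

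Take $x_0=p$. Then $\epsilon_0=2+4\Omega$, which gives the stated bounds on $\rho_0$ and $\omega$. Moreover, $r_0=-\|Hp\|(u+\tau\tilde e)$. Lemma 8 gives successively
$$x_1=u+\tau e+O(\tau^2),\qquad x_2=u+\tau e_1+O(\tau^2).$$

**Part (a).** Normalize $(x_1,x_2)$ and regard it as a start, with indices beginning at 1. It is $K$-regular with $K$ independent of $\tau$. For small $\tau$, we have $\epsilon_1=O(\tau^2)$ and, by (14), $Y_1\ge\Omega/40$. Lemma 7 proves (a).

**Part (b).** All the estimates so far are uniform in $N$. We may therefore choose $\tau$ in terms of $\Omega$ and $\bar\kappa$ alone. In the rest of this proof, $C_1$ and the implied constants may depend on these two parameters, while $C$ is absolute.

Let $\alpha=300/\Omega$ and $z\in[\alpha,\frac12]$. Such a $z$ is $\frac13$-separated. At $(g,\bar d)$ we have $a\ge1$ and $c\ge\Omega/36$. We also have $|b|\le5$, because the first coordinate of $g$ vanishes. Hence
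$$\Delta_z(g,\bar d)\le25-z\Omega/9\le-8.$$
For small $\tau$, Proposition 6(d) gives $\Delta_z\le-1$ at all pairs in (7) with $k\ge1$, uniformly in $z\in[\alpha,\frac12]$.

Say that a polynomial $X$ *represents* a vector $x$ if $u^\top x=X(0)$ and the last $N$ coordinates of $x$ are $\tau N^{-1/2}X(\vartheta_i)/\vartheta_i$. Then $0$ represents $p$, the constant $\frac12$ represents $w$, and multiplication by $z$ corresponds to applying $H$. The vector $x_1$ is represented by a constant $X_1$. Since $u^\top d_1=0$, the vector $d_1$ is represented by $D_1=t_1X_1z$. The recurrences

$$R_k=zX_k-\tfrac12\epsilon_kw^\top x_k,\qquad X_{k+1}=X_k-s_kD_k,\qquad D_{k+1}=\chi_kD_k+t_{k+1}R_{k+1}$$

define polynomials representing $r_k$, $x_k$ and $d_k$, with $\deg X_k<k$. They satisfy $R_{k+1}=R_k-zs_kD_k+u^\top f_k$.

Fix $z\in[\alpha,\frac12]$ and consider the quadratic form
$$q(R,D)=cR^2-bRD+zaD^2,$$
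whose discriminant is $\Delta_z$. By the formulas in Lemma 5, its value is unchanged by move (I) combined with $D\mapsto D+tR$. It is also unchanged by move (II) combined with $R\mapsto R-zsD$.

By part (a), (6), (8) and Proposition 6(d), the numbers $\epsilon_{k+1}$, $\|r_k\|^2$ and $\|d_k\|^{-2}$ are all comparable to $\epsilon_k$. In the variables $(R/\sqrt{\epsilon_k},\,D\sqrt{\epsilon_k})$, the forms attached to the pairs in (7) therefore have bounded coefficients. They have discriminant at most $-1$ and $c>0$, so they are uniformly positive definite.

Let $q_k$ be the value of the form attached to $(r_k,d_k)$ at $(R_k(z),D_k(z))$. The middle move in (7) changes the scaled coefficients by $O(\eta_k)$. It replaces $(R_k-z\hat s_kD_k,D_k)$ by $(R_{k+1},\chi_kD_k)$, which changes the scaled variables by $O(\eta_k)(1+\sqrt{q_k})$. Thus
$$1+q_{k+1}\le(1+C_1\eta_k)(1+q_k).$$
By (3), $q_k$ is bounded. Hence $|R_k(z)|\le C_1\sqrt{\epsilon_k}$, and so

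$$|X_k|\le C_1\sqrt{\epsilon_k}\quad\text{on }[\alpha,\tfrac12].\tag{15}$$

Next, $x_k^\top Hx_k\le4\epsilon_k$ gives $N^{-1}\sum_iX_k(\vartheta_i)^2\le C_1\epsilon_k$. For $1\le k\le N$, discrete orthogonality of the Chebyshev polynomials yields $|X_k|\le C_1\sqrt{k\epsilon_k}$ on $[1,\bar\kappa]$.

Bernstein's lemma [18] states that a polynomial of degree at most $k$ that is bounded by 1 on $[-1,1]$ is bounded by $|y+\sqrt{y^2-1}|^k$ at complex $y$, using the branch of modulus at least 1. Consequently,

$$|X_k(z)|\le C_1\sqrt{k\epsilon_k}\,e^{Ck/\sqrt{\bar\kappa}}\quad\text{for complex }|z|\le\tfrac12.\tag{16}$$

In the disc $|z|<\frac12$ slit along $[\alpha,\frac12]$, the harmonic measure of the circle at $0$ is $\frac4\pi\arctan\sqrt{2\alpha}\le C/\sqrt\Omega$. Subharmonicity of $\log|X_k|$, together with (15) and (16), gives
$$|X_k(0)|\le C_1\sqrt{k\epsilon_k}\,e^{Ck/\sqrt{\Omega\bar\kappa}}.$$
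By Proposition 6(a), $X_k(0)=u^\top x_k=2+O(\tau)\ge1$. Absorbing the factor $k$ into the exponential proves (b). ∎

### Proof of Theorem 3

Take $N=0$ and $L=3\Omega$. On $\mathbb R^5$ put $M'=I-H/(2L)$ and $A'=4LI-H$. Then
$$A'-4LM'=H,\qquad A'-2LM'=2LI,$$
and $(H,M')$ satisfies (2). Below, $\epsilon$ and $r$ refer to this pair.

Put $y_0=u+\tau e$ and $p_\tau=p-\tau(p^\top e)u$. Since $g^\top p=0$, these two vectors are orthogonal with respect to both $A'$ and $M'$. On $\mathbb R\oplus\mathbb R^5$ set

$$A=\lambda_1\oplus A',\qquad M=1\oplus M',\qquad T=I,\qquad\lambda_1=2L(1-\tau^2\|p_\tau\|^2).$$

For small $\tau$ we have $\kappa_T\le3$, $\lambda_2=4L$ and $1\le\lambda_3-\lambda_2\le2$. So $\xi_2$ is comparable to $1/\Omega$.

Start from the block consisting of $(1,\tau p_\tau)$ and $(0,y_0)$. These are Ritz vectors, and their Ritz values have errors $O(\tau^2)$. The first has Ritz value $2L$ and residual $2L(-\tau^2\|p_\tau\|^2,\tau p_\tau)$. The first trial space is therefore
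$$\mathbb R\oplus\operatorname{span}(y_0,r(y_0),p_\tau).$$
It contains the first eigenvector. From then on, the block consists of $(1,0)$ and a vector $(0,y_k)$, and $\theta_2^{(k)}-\lambda_2=\epsilon(y_k)$. The second trial space is
$$\mathbb R\oplus\operatorname{span}(y_1,r(y_1),y_0,p_\tau).$$
All later $y_k$ follow the single-vector recursion for $(H,M')$.

By Lemma 8, $y_1=u+\tau e_1+O(\tau^2)$. From (14),
$$g_1:=He_1=g-\frac{(-\sqrt\Omega,\,2,\,3\Omega,\,\Omega)}{1+3\Omega/2}=(0,1,-1,-\tfrac23)+O(\Omega^{-1/2}).$$

Apply Lemma 8 again, with $x=y_1$ and the vectors $r(y_1)/\tau$, $(y_0-y_1)/\tau$ and $p_\tau$. Their limits form a basis of $\operatorname{span}(g_1,g,p)$, because $g_1\perp g,p$. The limiting direction of the start $(y_1,y_2)$ has the form
$$\bar d_1=\frac{g_1+\beta g+\gamma\sqrt\Omega\,p}{\|g_1\|^2},$$
and it is $H$-orthogonal to $g$ and $p$. As $\Omega\to\infty$, these two conditions converge to
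$$2\beta+\gamma=\tfrac83,\qquad\beta+2\gamma=\tfrac53.$$
So $\gamma\to\frac29$, and the first coordinate of $\bar d_1$ is asymptotic to $\sqrt\Omega/11$. The second coordinate of $g_1$ shows that $e_1^\top He_1\ge1-o(1)$.

Fix $\Omega$ large and then let $\tau$ be small. The normalized start $(y_1,y_2)$ is $K$-regular with $K$ independent of $\tau$, and its value of $Y$ is at least $\Omega/200$. Lemma 7 completes the proof. ∎

## 6. Proof of Theorem 4

We return to the original matrices, and scale $T$ so that $\kappa_T^{-1}A^{-1}\preceq T\preceq A^{-1}$. For a block $Z$, write $\|Z\|_A^2=\operatorname{tr}Z^\top AZ$, and similarly for other weights. Put $\gamma=1-\lambda_m/\lambda_{m+1}$. The spaces are nested, so $\mathcal E_k\le\gamma/3$ for all $k$. We omit the index $k$ in Steps 1 and 2.

Let $U$ and $X$ be the $A$-orthonormal blocks of the $m$ lowest eigenvectors and Ritz vectors. Let $\Lambda$ and $\Theta$ be the corresponding diagonal matrices of eigenvalues and Ritz values. Put
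$$R=AX-MX\Theta,\qquad B=U^\top AX,\qquad E=X-UB.$$

**Step 1: error and angles.** Let $a_i$ and $a_i'$ be the ordered eigenvalues of
$$S=E^\top AE=I-B^\top B,\qquad S'=\Theta^{1/2}E^\top ME\,\Theta^{1/2}=I-\Theta^{1/2}B^\top\Lambda^{-1}B\,\Theta^{1/2}.$$
We have $E^\top ME\preceq S/\lambda_{m+1}$ and
$$\theta_m/\lambda_{m+1}\le(1-\gamma)e^{\gamma/3}\le1-\tfrac23\gamma.$$
Hence $a_i'\le(1-\frac23\gamma)a_i<1$. Taking determinants gives $\det(I-S')=e^{\mathcal E}\det(I-S)$. So $a_i<1$ and
$$\mathcal E=\sum_i\log\frac{1-a_i'}{1-a_i}.$$
Put $\varphi=\operatorname{tr}E^\top R=\sum_i(a_i-a_i')$. Then $\mathcal E\ge\varphi\ge\frac23\gamma\operatorname{tr}S$. It follows that

$$\operatorname{tr}S\le\frac{3\mathcal E}{2\gamma}\le\frac12,\qquad\mathcal E\le2\varphi.\tag{17}$$

**Step 2: descent.** We have the $A$-orthogonal decomposition
$$A^{-1}R=U(U^\top R)+(E-A^{-1}ME\Theta).$$
Since $\theta_m\le\lambda_{m+1}$, the second term has squared $A$-norm at most $\|E\|_A^2\le\frac12$. Hence $\|E^\top R\|_F\le\frac12$. From $X^\top R=0$ we get

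$$B^\top U^\top R=-E^\top R.\tag{18}$$

Since $\|B^{-1}\|^2\le2$, this gives $\|U^\top R\|_F^2\le\frac12$. Altogether, $\|A^{-1}R\|_A\le1$.

Let $V=TR$ and
$$Z=V-X\Theta X^\top MV=(V-XX^\top AV)+XR^\top V.$$
Then $X^\top MZ=0$, $X^\top AZ=R^\top TR$, and $\|Z\|_A^2\le2\|V\|_A^2\le2\|R\|_T^2$. The columns of $X'=X-Z/2$ lie in the next search space, and
$$X'^\top MX'\succeq\Theta^{-1},\qquad\log\det X'^\top AX'\le\operatorname{tr}X'^\top AX'-m\le-\tfrac12\|R\|_T^2 .$$
The product of the Ritz values on the range of $X'$ is $\det X'^\top AX'/\det X'^\top MX'$. The minimax principle therefore gives

$$\mathcal E_k-\mathcal E_{k+1}\ge\tfrac12\|R_k\|_T^2.\tag{19}$$

**Step 3: orthogonality.** The columns of $R_k$ are orthogonal to $\mathcal W_k$. So the blocks $G_k=R_kB_k^\top$ are mutually orthogonal in the inner product $\operatorname{tr}G^\top TG'$. They also satisfy $\|G_k\|_T\le\|R_k\|_T$. For $k\ge j$, (18) gives
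$$\operatorname{tr}(U-X_jB_j^\top)^\top G_k=-\varphi_k.$$
Omit the indices with $\mathcal E_k=0$. Bessel's inequality and (17) give

$$\sum_{k\ge j}\frac{\varphi_k^2}{\|G_k\|_T^2}\le\|U-X_jB_j^\top\|_{T^{-1}}^2\le\kappa_T\operatorname{tr}S_j\le\frac{3\mathcal E_j}{2\xi_m}.$$

By (17) and (19),
$$\sum_{k\ge j}\frac{\mathcal E_k^2}{\mathcal E_k-\mathcal E_{k+1}}\le\frac{12\,\mathcal E_j}{\xi_m}.$$
The denominators sum to at most $\mathcal E_j$. Cauchy–Schwarz thus yields $\sum_{k\ge j}\mathcal E_k\le\sqrt{12/\xi_m}\,\mathcal E_j$. Since $\mathcal E_k$ is nonincreasing, the theorem follows. ∎

## 7. Scope

We have not optimized the constants or the exponent $1/6$ in Theorem 1. Theorems 2 and 3 are worst-case statements and say nothing about typical initial vectors. Their examples have $T\neq M^{-1}$, so they leave open whether the same failures occur without preconditioning.
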